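\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\textsc{Remark}}

\newcommand{\id}{\operatorname{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\hofib}{\operatorname{hofib}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\gD}{\Delta}
\newcommand{\eps}{\varepsilon}

\title{Locally (co)Cartesian fibrations as quasifibrations\\
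and exact fibration criteria for classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steinebrunner proved that a locally Cartesian and locally coCartesian functor $P$ is a realisation fibration. We show that $BP$ is a quasifibration, and that it is a Hurewicz fibration precisely when $P$ is Cartesian. More generally, we give necessary and sufficient conditions for an arbitrary map of simplicial sets to be a realisation fibration, to realise to a quasifibration, and to realise to a Serre or Hurewicz fibration. In the last case the realisation is stably a fiber bundle.
\end{abstract}

\section{Introduction}

A functor $P:\mcE\to\mcB$ helps to compute the classifying space $B\mcE$ when the homotopy fibers of $BP$ can be read off from $P$. The following notion describes this situation.

\begin{defn}[\cite{Rez14}]
A functor $P:\mcE\to\mcB$ is a \emph{realisation fibration} if $B$ takes every pullback of $P$ along a functor $\mcC\to\mcB$ to a homotopy pullback. Realisation fibrations of simplicial sets are defined in the same way.
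\end{defn}

Steimle \cite{St18} proved that Cartesian and coCartesian functors are realisation fibrations. Steinebrunner \cite{Ste19} showed that it is enough to be \emph{locally} Cartesian and \emph{locally} coCartesian. These theorems allow one to treat $BP$ as a fibration in certain squares. They do not say whether $BP$ is a fibration in any topological sense, and their hypotheses are not necessary. We give exact criteria, in terms of the following objects.

\begin{defn}
Let $p:X\to Y$ be a map of simplicial sets and $\tau:\gD^T\to Y$ a simplex, where $T$ is a finite non-empty linear order. The \emph{complex of lifts} $\Gamma(\tau)$ has as $l$-simplices the maps $\gD^T\times\gD^l\to X$ over $\tau\circ\mathrm{pr}$. For $j\in T$, restriction gives an \emph{evaluation map} $\ev_j$ from $\Gamma(\tau)$ to the fiber of $p$ over $\tau(j)$.

A \emph{partial lift} of $\tau$ is a lift $x:\gD^S\to X$ of the face $\tau|_S$, for some non-empty $S\subset T$. We write $\Gamma(\tau,x)$ for the fiber of $\Gamma(\tau)\to\Gamma(\tau|_S)$ over $x$.
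\end{defn}

If $p$ is the nerve of $P$, then $\Gamma(\tau)$ is the nerve of the category of lifts of $\tau:[n]\to\mcB$ to $\mcE$.

A map is \emph{acyclic} if it is a homology isomorphism for all local systems on its target. It is a \emph{quasifibration} if every point-set fiber maps to the homotopy fiber by a weak equivalence. It is a \emph{Serre microfibration} if homotopies of discs can be lifted for a short time. We write $E\Omega$ for the nerve of the contractible groupoid with object set $\Omega$.

\begin{mainthm}
Let $p:X\to Y$ be any map of simplicial sets, for example the nerve of a functor.
\begin{enumerate}
\item[(1)] The map $p$ is a realisation fibration if and only if all evaluation maps are acyclic and, for every edge of $Y$, the two evaluation maps have the same kernel on $\pi_1$ at every base point.
\item[(2)] The map $|p|$ is a quasifibration if and only if all evaluation maps are weak equivalences.
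\item[(3)] The following are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma(\tau,x)$ is weakly contractible for every simplex $\tau$ and every partial lift $x$;
\item[(b)] $|p|$ is a Serre microfibration;
\item[(c)] $|p|$ is a Serre fibration;
\item[(d)] $|p|$ is a Hurewicz fibration;
\item[(e)] $|X\times E\Omega|\to|Y|$ is a fiber bundle for some non-empty set $\Omega$.
\end{enumerate}
\end{enumerate}
\end{mainthm}

The condition in (2) implies the one in (1), and it gives homotopy pullbacks along many maps that are not simplicial. Call $f:W\to|Y|$ \emph{tame} if, for every non-degenerate simplex of $Y$, the inclusion $W\times_{|Y|}|\partial\gD^n|\subset W\times_{|Y|}|\gD^n|$ is a cofibration. Realisations of simplicial maps, inclusions of points and inclusions of open subsets are tame. Under the hypotheses of \cite{Ste19} we obtain:

\begin{theorem}\label{thm:A}
Let $p:X\to Y$ be a locally Cartesian and locally coCartesian fibration.
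\begin{enumerate}
\item[(i)] The map $|p|$ is a quasifibration, and its pullback along any tame map is a homotopy pullback.
\item[(ii)] The conditions in part (3) of the Main Theorem hold if and only if $p$ is Cartesian, and if and only if $p$ is coCartesian.
\end{enumerate}
Tameness cannot be dropped from (i), even for maps of finite posets.
\end{theorem}

Thus, among Steinebrunner's functors, Steimle's are exactly those that realise to fibrations. Moreover, for every Cartesian and coCartesian functor, $BP$ becomes a fiber bundle after replacing $\mcE$ by an equivalent category over $\mcB$.

For inner fibrations, criterion (3) reduces to three conditions in dimensions at most two. We state them here for a functor, and in general in section \ref{sec:inner}.
\begin{itemize}
\item[(L)] For each morphism of $\mcB$, the category of its lifts with a given source is weakly contractible.
\item[(R)] For each morphism of $\mcB$, the category of its lifts with a given target is weakly contractible.
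\item[(F)] For each morphism $f$ of $\mcE$ and each factorisation $P(f)=h\circ g$, the category of factorisations of $f$ over $(g,h)$ is weakly contractible.
\end{itemize}

\begin{theorem}\label{thm:B}
Let $p$ be an inner fibration. If (L) and (R) hold, then $|p|$ is a quasifibration. The same is true if one of them holds and $p$ is a realisation fibration. The map $|p|$ is a Hurewicz fibration if and only if (L), (R) and (F) hold.
\end{theorem}

In contrast, no bound on the dimension is possible in (1) or (2), even for finite posets (example \ref{ex:dim}). Finally we treat topological categories. A simplicial space is \emph{good} if its degeneracy maps are closed cofibrations.

\begin{theorem}\label{thm:C}
Let $P:\mcE\to\mcB$ be a local fibration of unital topological categories that is locally Cartesian and locally coCartesian. Suppose that $\mcB$, $\mcE$ and all pullbacks $[n]\times_\mcB\mcE$ have good nerves. Then $|NP|:|N\mcE|\to|N\mcB|$ is a quasifibration.
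\end{theorem}

Here $\mcB$ need not be fibrant. Remark \ref{rem:weak} explains which of our results carry over to weakly unital categories.

\medskip

Several earlier results are close to ours. Waldhausen \cite[Lemma 1.4.B]{Wal85} characterised realisation fibrations through the total spaces $\gD^n\times_YX$, and we use his lemma. For ordinary categories, (L) and (R) are Grothendieck's properness and smoothness, whose relation to homotopy pullbacks and to Quillen's Theorem B \cite{Qui73} is well known \cite{Cis06}. Together with (F) they define the left final and right initial fibrations of Ayala and Francis \cite{AF}. Hinich \cite{Hin24} uses the categories $\Gamma(\tau)$ to recognise localisations. These results concern homotopy types rather than the point-set map $BP$.

On the point-set side, Quillen \cite{Qui68} proved that Kan fibrations realise to Serre fibrations. Del Hoyo \cite{dH08} obtained quasifibrations from coCartesian functors whose transition functors are weak equivalences, after replacing the nerve by a fibred nerve. For finite polyhedra and finite simplicial sets, Serre fibrations are characterised by the contractibility of the point inverses of certain maps between fibers: see Hatcher \cite{Hat75}, Waldhausen--Jahren--Rognes \cite{WJR13} and Lurie \cite{Lur14}. The equivalence of (3a) and (3c) removes finiteness from that criterion and restates it in terms of lifts. Condition (3e) is an analogue of results of Chapman and Ferry \cite{CF77} on compact fibers. We do not characterise the maps that realise to Dold fibrations.

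\subsection*{Structure of the paper}
Section \ref{sec:fibers} computes the point-set fibers of $|p|$. Parts (1) and (2) of the Main Theorem are proved in section \ref{sec:quasi}, and part (3) in section \ref{sec:serre}, where the main step is the Key-Lemma \ref{lem:key}. Section \ref{sec:inner} specialises to inner fibrations, and section \ref{sec:top} treats Segal spaces and topological categories. Section \ref{sec:ex} contains the counterexamples and an application to cospans.

\section{The fibers of a geometric realisation}\label{sec:fibers}

We work in compactly generated weak Hausdorff spaces, and Hurewicz fibrations are tested against these spaces. In particular, realisation preserves pullbacks. A simplicial set is called contractible if its realisation is. We freely use the gluing lemma for weak equivalences, and the fact that a level-wise weak equivalence of multisimplicial sets is a weak equivalence on diagonals.

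Fix $p:X\to Y$ and $\tau:\gD^T\to Y$, and put $X_\tau=\gD^T\times_YX$.

\begin{defn}
Let $T[k]$ be $T\times[k]$ with the lexicographic order. The simplicial set $\Phi(\tau)$ has as $k$-simplices the lifts of $\gD^{T[k]}\to\gD^T\to Y$ to $X$. For a partial lift $x$ defined on $S$, let $\Phi(\tau,x)$ be the fiber of $\Phi(\tau)\to\Phi(\tau|_S)$ over $x$. We write $F(\tau)=|\Phi(\tau)|$, and $F_S=F(\tau|_S)$ when $\tau$ is fixed.
\end{defn}

For a contravariant diagram of spaces $A$ on the non-empty subsets of $T$, put
\[
\langle A\rangle=\Big(\coprod_S A_S\times|\gD^S|\Big)\Big/\sim,
\qquad (y,t)\sim(y|_R,t)\quad\text{for }R\subset S,\ t\in|\gD^R|.
\]
This space is built by attaching the spaces $A_S\times|\gD^S|$ along $A_S\times|\partial\gD^S|$. Hence $\langle-\rangle$ preserves weak equivalences. Comparing with the constant diagram on $A_T$ gives:
\begin{equation}\label{eq:const}
\text{if all maps in $A$ are weak equivalences, then so is each $A_{\{j\}}\to\langle A\rangle$.}
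\end{equation}

\begin{lem}\label{lem:coend}
There is a homeomorphism $\langle F\rangle\cong|X_\tau|$ over $|\gD^T|$, natural in $X$. In particular:
\begin{enumerate}
\item[(i)] the fiber of $|p|$ over the image of any interior point of $|\gD^T|$ is $F(\tau)$;
\item[(ii)] for $S\subsetneq T$, the part of $|X_\tau|$ over the segment joining the barycentres of $\gD^S$ and $\gD^T$ is the mapping cylinder of $F_T\to F_S$.
\end{enumerate}
If $X_\tau$ is finite, then so is $\Phi(\tau)$.
\end{lem}
\begin{proof}
Both sides preserve colimits as functors of $X_\tau\in\mathrm{sSet}_{/\gD^T}$. So it suffices to construct a natural homeomorphism for a simplex $\gD^U\to\gD^T$. Let $U_j\subset U$ be the preimage of $j$. Then $\Phi(\tau|_S)=\prod_{j\in S}\gD^{U_j}$. The formula $((y_j),t)\mapsto\sum_jt_jy_j$ is the usual identification of $|\gD^U|$ with the join of the $|\gD^{U_j}|$, and it is natural in $U$. If $X_\tau$ is finite, then $\Phi(\tau)$ is a quotient of a finite disjoint union of such products.
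\end{proof}

Applying this lemma to the restriction maps themselves computes their point inverses.

\begin{lem}\label{lem:point}
Let $y\in F_S$ lie in the interior of the non-degenerate $m$-simplex $z$ of $\Phi(\tau|_S)$. Regard $z$ as a partial lift, defined on $S[m]$, of $\tau':\gD^{T[m]}\to\gD^T\to Y$. Then the preimage of $y$ in $F_T$ is homeomorphic to $|\Phi(\tau',z)|$, naturally in $X$.
\end{lem}
\begin{proof}
Apply lemma \ref{lem:coend}(i) to $\Phi(\tau)\to\Phi(\tau|_S)$. The preimage is the realisation of the simplicial set whose $k$-simplices are the $[m][k]$-simplices of $\Phi(\tau)$ over the corresponding degeneracy of $z$. The lexicographic product is associative, so these are exactly the $k$-simplices of $\Phi(\tau',z)$.
\end{proof}

Over the nerve of a poset, the first equivalence in the next lemma is due to Douteau and Waas \cite{DW21}.

\begin{lem}\label{lem:compare}
There are zigzags of weak equivalences $\Phi(\tau)\simeq\Gamma(\tau)$, compatible with restriction to faces, and $\Phi(\tau,x)\simeq\Gamma(\tau,x)$.
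\end{lem}
\begin{proof}
We allow $S=\emptyset$ so as to treat both cases at once. Let $W_{k,l}$ be the set of maps $\gD^{T[k]}\times\gD^l\to X$ over $\tau\circ\mathrm{pr}$ that restrict to $x\circ\mathrm{pr}$ on $\gD^{S[k]}\times\gD^l$. Then $W_{\bullet,0}=\Phi(\tau,x)$ and $W_{0,\bullet}=\Gamma(\tau,x)$. It suffices to show that the degeneracy maps $W_{0,\bullet}\to W_{k,\bullet}$ and $W_{\bullet,0}\to W_{\bullet,l}$ are weak equivalences. Both simplicial sets then map to the diagonal of $W$ by weak equivalences.

The inequalities $(j,0)\le(j,a)$ give a deformation retraction of $\gD^{T[k]}$ onto $\gD^T$. It lies over $\gD^T$ and preserves $\gD^{S[k]}$. Precomposition therefore deforms $W_{k,\bullet}$ onto $W_{0,\bullet}$.

Next let $h:\gD^l\times\gD^1\to\gD^l$ be the homotopy from the constant map at $0$ to the identity. Let $J_k$ be the set of maps $\gD^{T[k]}\to\gD^1$. Lemma \ref{lem:coend}(i), applied to $\gD^T\times\gD^1\to\gD^T$, shows that $|J|$ is an interval. Consider the simplicial map
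\[
W_{\bullet,l}\times J\to W_{\bullet,l},\qquad (w,a)\mapsto\big((u,v)\mapsto w(u,h(v,a(u)))\big).
\]
At the vertex $a=1$ it is the identity, and at $a=0$ it is a retraction onto $W_{\bullet,0}$. Since $J$ is connected, this proves the claim.
\end{proof}

From now on we use $\Phi$ in place of $\Gamma$ in the conditions of the Main Theorem.

\section{Realisation fibrations and quasifibrations}\label{sec:quasi}

\begin{lem}[{\cite[Lemma 1.4.B]{Wal85}, see also \cite{St18}}]\label{lem:wald}
The map $p$ is a realisation fibration if and only if $X_{\tau(j)}\to X_\tau$ is a weak equivalence for every simplex $\tau$ and every vertex $j$.
\end{lem}

In particular, a functor is a realisation fibration if and only if its nerve is. Recall also that an acyclic map is bijective on $\pi_0$ and surjective on $\pi_1$. If it is also injective on $\pi_1$ at all base points, then it is a weak equivalence.

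\begin{proof}[Proof of part (1) of the Main Theorem]
Fix $\tau$ and put $M=|X_\tau|$. For $K\subset\gD^T$ let $M_K\subset M$ be the preimage of $|K|$. Homology is taken with coefficients pulled back from an arbitrary local system on $M$.

Let $\gD^S$ be a face of dimension $n\ge1$, let $\gD^R$ be one of its facets, and let $\Lambda$ be the horn formed by the other facets. Lemma \ref{lem:coend} and excision give
\[
H_{q+n}(M_{\gD^S},M_{\partial\gD^S})\cong H_q(F_S),\qquad
H_{q+n-1}(M_{\partial\gD^S},M_\Lambda)\cong H_q(F_R).
\]
Comparison with the triple $F_S\times(|\gD^S|,|\partial\gD^S|,|\Lambda|)$ identifies the boundary map between these groups, up to sign, with the restriction map. Therefore
\begin{equation}\label{eq:horn}
H_*(M_{\gD^S},M_\Lambda)=0\iff H_*(F_S)\to H_*(F_R)\text{ is an isomorphism}.
\end{equation}

Suppose that $p$ is a realisation fibration. Then every $M_\Lambda\to M_{\gD^S}$ is a weak equivalence, so $\ev_j:F_T\to F_{\{j\}}$ is a homology isomorphism by \eqref{eq:horn}. Every local system on $F_{\{j\}}$ comes from $M$, because $F_{\{j\}}\to M$ is a weak equivalence. Hence $\ev_j$ is acyclic. Its kernel on $\pi_1$ is that of the fiber inclusion $F_T\to M$, which does not depend on $j$.

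Conversely, assume the condition in (1). For $j\in R$, the fiber inclusion $F_R\to M$ factors through $\ev_j$ up to homotopy. By two-out-of-three, all restriction maps $F_S\to F_R$ are homology isomorphisms. The simplex $\gD^T$ is obtained from any vertex $j$ by filling horns of faces. So \eqref{eq:horn} shows that $F_{\{j\}}\to M$ is acyclic.

It remains to prove that this map is injective on $\pi_1$. Any two evaluation maps out of $F_S$ factor through the same edge, so they have the same kernel. Let $\Pi_S$ be the quotient of the fundamental groupoid of $\Phi(\tau|_S)$ by this common kernel. Each $\Pi_S\to\Pi_{\{j\}}$ is an equivalence, so all maps in the diagram $B\Pi$ are weak equivalences. The natural maps $F_S\to B\Pi_S$ induce $M\to\langle B\Pi\rangle$. By \eqref{eq:const}, the composite $F_{\{j\}}\to M\to\langle B\Pi\rangle$ is an isomorphism on $\pi_1$. Thus $F_{\{j\}}\to M$ is a weak equivalence, and lemma \ref{lem:wald} applies.
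\end{proof}

The next theorem contains part (2).

\begin{thm}\label{thm:quasi}
The following are equivalent:
\begin{enumerate}
\item[(i)] $|p|$ is a quasifibration;
\item[(ii)] all evaluation maps are weak equivalences;
\item[(iii)] the pullback of $|p|$ along every tame map is a homotopy pullback.
\end{enumerate}
\end{thm}
\begin{proof}
Let $b\in|Y|$ be the image of the barycentre of $\tau$. The segment from the barycentre to the vertex $j$ identifies $\hofib_b|p|$ with $\hofib_{\tau(j)}|p|$. By lemma \ref{lem:coend}(ii), it identifies the fiber inclusion $F(\tau)\to\hofib_b|p|$, up to homotopy, with
\begin{equation}\label{eq:fib}
F(\tau)\xrightarrow{\ \ev_j\ }|X_{\tau(j)}|\longrightarrow\hofib_{\tau(j)}|p|.
\end{equation}
Hence (i) implies (ii). Points are tame, so (iii) implies (i).

Assume (ii). Then $p$ is a realisation fibration by \eqref{eq:const} and lemma \ref{lem:wald}. Factor $p$ as a weak equivalence $X\to Z$ followed by a Kan fibration $Z\to Y$. The map $X\to Z$ is then a weak equivalence on the fibers over vertices. Since $|Z|\to|Y|$ is a Serre fibration \cite{Qui68}, it also satisfies (ii). Therefore $F^X(\tau)\to F^Z(\tau)$ is a weak equivalence for every $\tau$.

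Let $f:W\to|Y|$ be tame. By lemma \ref{lem:coend}, the part of $|X|$ over the $n$-skeleton of $Y$ arises from the part over the $(n-1)$-skeleton by attaching $F^X(\tau)\times|\gD^n|$ along $F^X(\tau)\times|\partial\gD^n|$, for all non-degenerate $\tau\in Y_n$. Pullback along $f$ preserves pushouts along closed inclusions and unions of sequences of closed inclusions \cite[\S2.1]{MS06}. So $f^*|X|$ is built by attaching the pairs
\[
F^X(\tau)\times\big(W\times_{|Y|}|\gD^n|,\ W\times_{|Y|}|\partial\gD^n|\big),
\]
and likewise for $Z$. These pairs are closed cofibrations, so $f^*|X|\to f^*|Z|$ is a weak equivalence. Its target is the homotopy pullback.
\end{proof}

\section{Serre fibrations, Hurewicz fibrations and bundles}\label{sec:serre}

Fiber bundles over CW complexes are Hurewicz fibrations, and $X$ is a retract of $X\times E\Omega$ over $Y$. So in part (3) we have (e)$\Rightarrow$(d)$\Rightarrow$(c)$\Rightarrow$(b). We prove (b)$\Rightarrow$(a) and then (a)$\Rightarrow$(e). We use that finite CW complexes and their open subsets are absolute neighbourhood retracts (ANRs).

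\subsection{Necessity}

\begin{lem}
If $|p|$ is a Serre microfibration, then every $\Phi(\tau,x)$ is contractible.
\end{lem}
\begin{proof}
We may assume $S\ne T$. Let $C$ be the mapping cylinder of $g:F_T\to F_S$, and let $\rho:C\to F_S$ be its retraction. By lemma \ref{lem:coend}(ii), the height function $C\to[0,1]$, with $F_S$ at height $0$, is a microfibration.

Let $\alpha:S^{k-1}\to g^{-1}(x)=|\Phi(\tau,x)|$ be a map, where $k\ge0$ and $S^{-1}=\emptyset$. Its cone is the map $D^k\to C$ given by $rv\mapsto[\alpha(v),r/2]$ and $0\mapsto x$. For some $\eps>0$ it extends to a map $H:D^k\times[0,\eps]\to C$ such that $H(z,u)$ has height $(|z|+u)/2$.

The image of $H$ lies in the mapping cylinder of a map $A\to A'$ between finite subcomplexes of $F_T$ and $F_S$. The subcomplex $A\cap g^{-1}(x)$ is a retract of an open set $N\subset A$. By compactness, $N$ contains $A\cap g^{-1}(U)$ for some neighbourhood $U$ of $x$. Since $\rho H(-,0)$ is constant at $x$, there is $\delta\in(0,\eps]$ with $\rho H(D^k\times[0,\delta])\subset U$.

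On the disc $(S^{k-1}\times[0,\delta])\cup(D^k\times\{\delta\})$ the height is positive. There $H$ has a continuous $A$-coordinate, which lies in $N$ and extends $\alpha$. Composing with the retraction extends $\alpha$ over a disc in $g^{-1}(x)$.
\end{proof}

\subsection{Sufficiency}

Assume from now on that all $\Phi(\tau,x)$ are contractible. We first take $Y=\gD^T$. Lemma \ref{lem:coend} then gives a map $G:F_T\times|\gD^T|\to|X|$ over $|\gD^T|$, whose point inverses are contractible by lemma \ref{lem:point}. The next proof adapts the classical approximate lifting argument for cell-like maps \cite{Lac77}. Since $G$ need not be proper, we use a chain of finite subcomplexes.

\begin{lem}[Key-Lemma]\label{lem:key}
Let $s:I^m\to|X|$ be continuous. There are $\eta>0$ and a map
\[
v:I^m\times(0,\eta]\to F_T\times|\gD^T|,
\]
with image in a finite subcomplex, such that $Gv$ extends continuously to $I^m\times[0,\eta]$ with value $s$ on $I^m\times\{0\}$.
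\end{lem}
\begin{proof}
\emph{Step 1: finite subcomplexes.}
Choose a finite $K\subset X$ whose realisation contains the image of $s$. For finite $X^k\subset X$ write $Q_k=F_T^{X^k}\times|\gD^T|$, which is a finite complex. We claim that there are finite $K\subset X^0\subset\dots\subset X^{m+1}$ such that, for all $e\in|K|$, the set $Q_0\cap G^{-1}(e)$ is non-empty and the inclusions
\[
Q_k\cap G^{-1}(e)\longrightarrow Q_{k+1}\cap G^{-1}(e)
\]
are null-homotopic. Indeed, lemma \ref{lem:point} identifies $Q_k\cap G^{-1}(e)$ with $|\Phi^{X^k}(\tau',z)|$, naturally in $X^k$. Only finitely many pairs $(\tau',z)$ occur as $e$ varies in $|K|$. Each $\Phi^X(\tau',z)$ is contractible and is the filtered union of the finite simplicial sets $\Phi^{X'}(\tau',z)$, for finite $X'\supset K$. So we can choose the $X^k$ one after another.

\emph{Step 2: uniformity.}
Fix a metric $d$ on $|X^{m+1}|$, with open balls $B_\eps(e)$. We claim that for every $\eps>0$ there is $\delta>0$ such that
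\begin{equation}\label{eq:uv}
Q_k\cap G^{-1}B_\delta(e)\to Q_{k+1}\cap G^{-1}B_\eps(e)\ \text{ is null-homotopic for all }e\in|K|,\ k\le m.
\end{equation}
Fix $e$. The space $Q_{k+1}\cap G^{-1}B_{\eps/2}(e)$ is an ANR. So the null-homotopy from step 1 extends, within this space, to a null-homotopy of a neighbourhood of $Q_k\cap G^{-1}(e)$ in $Q_k$. By compactness, this neighbourhood contains $Q_k\cap G^{-1}B_{\delta_e}(e)$ for some $\delta_e\le\eps/2$, which we take independent of $k$. Cover $|K|$ by finitely many balls $B_{\delta_e/2}(e)$. Their smallest radius serves as $\delta$.

\emph{Step 3: construction.}
Triangulate $I^m\times(0,1]$ locally finitely, so that each simplex $c$ has diameter at most $h(c)$, the minimum of the last coordinate on $c$. Let $a_c\in I^m$ be the projection of some point of $c$, and put $e_c=s(a_c)$.

We define $v$ on a subcomplex by induction on dimension, sending $k$-simplices into $Q_k$. A vertex $c$ is sent to a point of $Q_0\cap G^{-1}(e_c)$. Suppose that $v$ is defined on the boundary of a $k$-simplex $c$ and admits an extension $c\to Q_k$. We then choose an extension for which
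\[
r(c)=\max_{w\in c}d(Gv(w),e_c)
\]
exceeds its infimum over all such extensions by less than $h(c)$.

We show by induction on $k$ that, given $\eps>0$, the map $v$ is defined and satisfies $r(c)<2\eps$ on all $k$-simplices $c$ with $h(c)$ small enough. This is clear for vertices. For $k>0$, choose $\delta$ as in \eqref{eq:uv}. A face $c'$ of $c$ satisfies $h(c')\le2h(c)$ and $|a_{c'}-a_c|\le h(c)$. By induction and uniform continuity of $s$, for small $h(c)$ the map $v$ is defined on $\partial c$ and sends it into $Q_{k-1}\cap G^{-1}B_\delta(e_c)$. By \eqref{eq:uv} there is an extension with $r(c)\le\eps$. The chosen extension therefore has $r(c)<\eps+h(c)$.

Thus $v$ is defined on some $I^m\times(0,\eta]$, has values in $Q_{m+1}$, and satisfies $r(c)\to0$ as $h(c)\to0$. If $w\to(a,0)$ and $w\in c$, then $h(c)\to0$ and $a_c\to a$. Hence $Gv(w)\to s(a)$.
\end{proof}

\begin{cor}\label{cor:simplex}
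If $Y=\gD^T$, then $|p|$ is a Serre fibration.
\end{cor}
\begin{proof}
Let $\beta:I^m\times I\to|\gD^T|$ be a homotopy and $s$ a lift of $\beta(-,0)$. Take $v=(\varphi,\beta')$ from lemma \ref{lem:key}, and put
\[
H(a,0)=s(a),\qquad H(a,u)=G\big(\varphi(a,\min(u,\eta)),\,\beta(a,u)\big)\quad\text{for }u>0.
\]
This lifts $\beta$ and is continuous where $u>0$. As $(a,u)\to(a_0,0)$, both $\beta(a,u)$ and $\beta'(a,u)=|p|Gv(a,u)$ tend to $\beta(a_0,0)$. The map $\varphi$ has values in a finite subcomplex $A$, and $G$ is uniformly continuous on $A\times|\gD^T|$. So $H(a,u)$ has the same limit as $Gv(a,u)$, namely $s(a_0)$.
\end{proof}

We return to arbitrary $Y$. A Kan fibration $Z\to Y$ factors as a trivial Kan fibration $r:Z\to Z'$ onto a simplicial subset, followed by a minimal fibration. The realisation of a minimal fibration is a fiber bundle with CW fibers \cite{Qui68,GZ67}. Call a space over $|Y|$ \emph{admissible} if it is a retract, over $|Y|$, of a fiber bundle with CW fibers.

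\begin{prop}\label{prop:admissible}
The space $|X|$ is admissible. In particular, $|p|$ is a Hurewicz fibration.
\end{prop}
\begin{proof}
Put $Z=Y\times_{\Sing|Y|}\Sing|X|$. A horn lifting problem for $Z\to Y$ over a simplex $\tau$ is a lifting problem of $|\Lambda^n_i|\subset|\gD^n|$ against $|X_\tau|\to|\gD^n|$. So $Z\to Y$ is a Kan fibration by corollary \ref{cor:simplex}. The unit and counit give maps $|X|\to|Z|\to|X|$ over $|Y|$ whose composite is the identity.

Let $r:Z\to Z'$ be as above. Since $r$ is a trivial Kan fibration, the monomorphism $(r,\id):Z\to Z'\times Z$ has a retraction over $Z'$. Thus $|X|$ is a retract of the bundle $|Z'|\times|Z|\to|Z'|\to|Y|$.
\end{proof}

\subsection{Stabilising to a bundle}

The following completes the proof of the Main Theorem. The argument is a fiberwise form of the back-and-forth method that Sakai \cite{Sak84} used for $\mathbb{R}^\infty$-manifolds.

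\begin{prop}
Let $\Omega$ be an infinite set whose cardinality $\kappa$ is at least the number of simplices of $X$ and of $Y$. If $|X|$ is admissible, then $|X\times E\Omega|\to|Y|$ is a fiber bundle.
\end{prop}
\begin{proof}
Put $V=|E\Omega|$, a contractible space, and fix a vertex $*$. We begin with two observations.

First, let $M$ be admissible, $N$ a CW complex over $|Y|$, and $A\subset N$ any closed subset. Then every map $(N\times0)\cup(A\times I)\to M$ over $|Y|$ extends to $N\times I$ over $|Y|$. To see this, we may assume that $M$ is a bundle and extend over one cell $D\to N$ at a time. The bundle is trivial over $D$. So we must extend a map from $(D\times0)\cup(A_D\times I)$ to a CW complex, where $A_D$ is the union of $\partial D$ and the preimage of $A$. Its image lies in a finite subcomplex, and Borsuk's homotopy extension theorem applies.

Second, let $N$ be the realisation of a simplicial set with at most $\kappa$ simplices, and let $A\subset N$ be closed. The space $N$ is triangulable \cite[\S4.6]{FP90}, necessarily with at most $\kappa$ vertices. A total order on $\Omega$ makes the full simplicial complex on $\Omega$ a subcomplex of $V$. Let $\iota$ embed $N$ simplicially in the full complex on $\Omega\setminus\{*\}$. CW complexes are perfectly normal, so there is $\lambda:N\to[0,1]$ with zero set $A$. Put
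\[
e_A=(1-\lambda)*+\,\lambda\iota:N\to V.
\]
Then $e_A^{-1}(*)=A$, and $e_A$ is injective outside $A$. For compact $C\subset V$, the set $e_A^{-1}(C)\setminus A$ lies in a finite subcomplex, because $C$ involves only finitely many vertices.

Now put $M=|X|$. The small object argument and passage to a minimal fibration give a weak equivalence $X\to Z'$ over $Y$, where $Z'\to Y$ is minimal and $Z'$ has at most $\kappa$ simplices. Put $N=|Z'|$. The map $f_0:M\to N$ is a homotopy equivalence between Hurewicz fibrations, hence a fiber homotopy equivalence. So is $f=(f_0,e_\emptyset):M\to N\times V$. This map is injective and preimages of compact sets are compact, so it is a closed embedding.

Let $A=f(M)$. By the first observation, a fiber homotopy inverse of $f$ can be deformed to a map $g_0$ with $g_0f=\id$. Put
\[
g=(g_0,e_A):N\times V\to M\times V.
\]
This is an injective fiber homotopy equivalence with $gf=(\id,*)$. The preimage of a compact set $C_1\times C_2$ lies in the union of $f(C_1)$ and a finite subcomplex. So $g$ is again a closed embedding.

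We can repeat this step with $g$ in place of $f$, and so on. This gives a sequence
\[
M\to N\times V\to M\times V\to N\times V^2\to M\times V^2\to\cdots
\]
over $|Y|$ in which any two consecutive maps compose to the standard inclusion. Hence $M\times\colim V^j\cong N\times\colim V^j$ over $|Y|$. Finally, $\colim V^j=|E(\colim\Omega^j)|\cong V$, since $\colim\Omega^j$ has cardinality $\kappa$. So $M\times V$ is isomorphic to the bundle $N\times V$.
\end{proof}

\section{Fibration criteria for quasicategories}\label{sec:inner}

\begin{defn}
Let $x$ be a partial lift of $\tau$, defined on $S=T\setminus\{i\}$. Let $S_-$ and $S_+$ be the sets of elements below and above $i$. The simplicial set $L(\tau,x)$ has as $l$-simplices the lifts of
\[
\gD^{S_-}*\gD^l*\gD^{S_+}\to\gD^T\to Y
\]
that extend $x$. Conditions (L), (R) and (F) require all $L(\tau,x)$ to be contractible for $(T,i)=([1],1)$, $([1],0)$ and $([2],1)$, respectively.
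\end{defn}

For a functor, these are the nerves of the categories in the introduction.

\begin{lem}\label{lem:thin}
Let $p$ be any map of simplicial sets.
\begin{enumerate}
\item[(i)] If all $L(\tau,x)$ are contractible, then so are all $\Phi(\tau,x)$.
\item[(ii)] If all $L(\tau,x)$ with $i=\max T$ are contractible, then deleting the last vertex gives a weak equivalence $\Phi(\tau)\to\Phi(d_n\tau)$ for every $\tau\in Y_n$ with $n\ge1$. The dual statement holds for the first vertex.
\end{enumerate}
\end{lem}
\begin{proof}
The simplicial set $\Phi(\tau)$ is the diagonal of a $T$-fold simplicial set, whose $(k_j)_{j\in T}$-simplices are the lifts defined on the join of the $\gD^{k_j}$. The same holds for $\Phi(\tau,x)$, where the lifts must restrict to a degeneracy of $x$ on the factors indexed by $S$.

Choose $i\notin S$ and fix all $k_j$ with $j\ne i$. Forgetting the $i$-th factor maps a simplicial set to a set, with fibers of the form $L(\tau',x')$. If these are contractible, then deleting $i$ is a weak equivalence on diagonals. This proves (ii). For (i), delete the elements of $T\setminus S$ in turn until only a point remains.
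\end{proof}

\begin{lem}\label{lem:inner}
Let $p$ be an inner fibration. Let $(\tau_0,x_0)$ be the restriction of $(\tau,x)$ to $i$ and its one or two neighbours in $T$. Then $L(\tau,x)\to L(\tau_0,x_0)$ is a trivial Kan fibration, and $L(\tau_0,x_0)\simeq\Phi(\tau_0,x_0)$.
\end{lem}
\begin{proof}
By \cite[Lemma 2.1.2.3]{HTT}, the inclusion $(A_0*B)\cup(A*B_0)\subset A*B$ is inner anodyne if $A_0\subset A$ is right anodyne or $B_0\subset B$ is left anodyne. If $S_-\neq\emptyset$, apply this to $\{\max S_-\}\subset\gD^{S_-}$ and $\partial\gD^l*\gD^{S_+}\subset\gD^l*\gD^{S_+}$. It shows that replacing $S_-$ by its maximum is a trivial Kan fibration. The same argument applies dually to $S_+$.

The simplicial set $\Phi(\tau_0,x_0)$ is the diagonal of a multisimplicial object with terms $L(\tau',x')$, where $x'$ runs through the degeneracies of $x_0$. The degeneracy maps $L(\tau_0,x_0)\to L(\tau',x')$ are sections of the trivial fibrations just found. They form a level-wise weak equivalence from a constant object.
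\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By lemmas \ref{lem:thin} and \ref{lem:inner}, conditions (L), (R) and (F) together are equivalent to (3a). The same lemmas show that deleting a last vertex is a weak equivalence under (L), and that deleting a first vertex is one under (R). Every evaluation map is a composite of such maps. So (L) and (R) imply that $|p|$ is a quasifibration.

Now suppose that $p$ is a realisation fibration and that one of (L) and (R) holds. Then one evaluation map out of each $\Phi(\tau)$ is a weak equivalence. By part (1), the others are acyclic and have the same trivial kernel on $\pi_1$. So they are weak equivalences too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
A locally coCartesian lift of an edge $e$ with source $x$ is an initial object of the quasicategory $L(e,x)$. So (L) holds, and dually so does (R). Part (i) follows from Theorems \ref{thm:B} and \ref{thm:quasi}.

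For (ii), by duality it suffices to show that a locally coCartesian fibration satisfies (F) if and only if it is coCartesian. This is known \cite{AF}, and we recall the argument. Let $\tau$ be a $2$-simplex and work in the quasicategory $X_\tau$. Let $f:x\to z$ lie over $0\to2$, and let $u:x\to y$ be locally coCartesian over $0\to1$. The map $L(\tau,f)\to L(d_2\tau,x)$ is a right fibration, being a pullback of a slice projection. Its base has the initial object $u$, so $L(\tau,f)$ is weakly equivalent to the fiber over $u$. This fiber is the space of maps from $u$ to $f$ under $x$, that is,
\[
\hofib_f\big(u^*:\Map(y,z)\to\Map(x,z)\big).
\]
Thus (F) says that every such $u$ is coCartesian in $X_\tau$. Equivalently, every $X_\tau\to\gD^2$ is a coCartesian fibration. By \cite[Proposition 2.4.2.8]{HTT}, a locally coCartesian fibration is coCartesian exactly when its locally coCartesian edges are closed under composition. This is a condition over $2$-simplices, so (ii) follows.

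The final assertion of the theorem is example \ref{ex:wild}.
\end{proof}

\section{Segal spaces and topological categories}\label{sec:top}

\subsection{Segal spaces}

The following applies in particular to Reedy fibrations between Segal spaces.

\begin{cor}\label{cor:segal}
Let $p:X\to Y$ be a Reedy fibration of bisimplicial sets. Suppose that $X_{\bullet,0}\to Y_{\bullet,0}$ is an inner fibration satisfying (L), (R) and (F). Then $|p|$ is a Hurewicz fibration.
\end{cor}
\begin{proof}
Say that a simplicial map has \emph{contractible links} if all its $L(\tau,x)$ are contractible. Each $X_{n,\bullet}\to Y_{n,\bullet}$ is a Kan fibration, so it has contractible links by Theorem \ref{thm:B} and lemma \ref{lem:inner}. The map $X_{\bullet,0}\to Y_{\bullet,0}$ has them by lemma \ref{lem:inner}. The Reedy condition makes
\[
X_{\bullet,m}\to X_{\bullet,0}\times_{Y_{\bullet,0}}Y_{\bullet,m}
\]
a trivial Kan fibration, and such a map induces trivial Kan fibrations on links. So every $X_{\bullet,m}\to Y_{\bullet,m}$ has contractible links.

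Put $T_k=S_-*[k]*S_+$. A link $L(\tau,x)$ of the diagonal of $p$ is the diagonal of the bisimplicial set of lifts in $X_{T_k,T_l}$ that extend $x\in X_{S,S}$. For fixed $k$, the fibers of the restriction to $X_{T_k,S}$ are links of $X_{T_k,\bullet}\to Y_{T_k,\bullet}$. Hence $L(\tau,x)$ is weakly equivalent to a link of $X_{\bullet,S}\to Y_{\bullet,S}$, which is contractible. Now apply lemma \ref{lem:thin}(i) and the Main Theorem.
\end{proof}

\subsection{Topological categories}

For a map $p:X\to Y$ of simplicial spaces and a point $\tau\in Y_n$, the earlier formulas define simplicial spaces $X_\tau$ and $\Phi(\tau)$.

\begin{thm}\label{thm:spaces}
Let $p$ be a level-wise Serre fibration such that $X$, $Y$ and all $X_\tau$ are good. Then $|p|$ is a quasifibration if and only if all evaluation maps $|\Phi(\tau)|\to|X_{\tau(j)}|$ are weak equivalences.
\end{thm}
\begin{proof}
Realisation of simplicial spaces preserves pullbacks \cite[\S11]{May72}. Every simplicial space over $\gD^T$ is a colimit of products of a space with a simplex over $\gD^T$. So lemma \ref{lem:coend}(i,ii) and the factorisation \eqref{eq:fib} remain valid. This proves necessity, and it reduces sufficiency to the fibers over points of $Y_0$.

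For a simplicial space $W$, let $DW$ be the diagonal of $\Sing W$. The functor $D$ preserves pullbacks, and $|DW|\to|W|$ is a weak equivalence for good $W$ \cite{Seg74,ERW19}. Each $\Phi(\tau)$ is good, because its degeneracies are summands of iterated degeneracies of $X_\tau$. By theorem \ref{thm:quasi}, it suffices to show that the evaluation maps of $Dp$ are weak equivalences.

A $T$-simplex of $DY$ is a map $\theta:|\gD^T|\to Y_T$. Let $\tau\in Y_T$ be its value at the vertex $j$. The simplicial set $\Phi^{Dp}(\theta)$ is the diagonal of the bisimplicial set of lifts of $\theta$ to $\Sing_{T[l]}X_{T[k]}$. For fixed $k$, this is the construction $\Phi$ for the Kan fibration $\Sing X_{T[k]}\to\Sing Y_{T[k]}$. Evaluating at $j$ in the $l$-direction is therefore a weak equivalence. Thus the evaluation map of $Dp$ factors as
\[
\Phi^{Dp}(\theta)\xrightarrow{\ \simeq\ }D\Phi(\tau)\longrightarrow DX_{\tau(j)},
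\]
and the second map is a weak equivalence by assumption.
\end{proof}

Following \cite{St18}, a functor $P$ is a \emph{local fibration} if $\mcE_0\to\mcB_0$ and $\mcE_1\to\mcE_0^2\times_{\mcB_0^2}\mcB_1$ are Serre fibrations. Its nerve is then a level-wise Serre fibration. Write $\mcE(x,y)_g$ for the space of morphisms $x\to y$ over $g$.

For a unital local fibration, being \emph{locally coCartesian} in the sense of \cite{Ste19} amounts to the following. For every $g:a\to b$ and every $x$ over $a$, there is $f:x\to x'$ over $g$ such that
\[
f^*:\mcE(x',y)_{\id_b}\to\mcE(x,y)_g
\]
is a weak equivalence for all $y$ over $b$.

\begin{proof}[Proof of Theorem \ref{thm:C}]
By theorem \ref{thm:spaces} and duality, it suffices to show that $D\Phi(\tau)\to D\Phi(d_n\tau)$ is a weak equivalence for $\tau\in N_n\mcB$ and $n\geq 1$. Let $g:a\to b$ be the last morphism of $\tau$. As in lemma \ref{lem:thin}, fix $k_0,\dots,k_{n-1}$. We obtain a space $Z$ of chains that end over $a$, and a simplicial space $W\to Z$ of their continuations $x\to y_0\to\dots\to y_l$ over $(g,\id_b,\dots,\id_b)$. We must show that $DW\to\Sing Z$ is a weak equivalence.

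Each $W_l\to Z$ is a Serre fibration, since $P$ is a local fibration. The fiber of $W$ over a chain ending in $x$ is the nerve of the topological category $\mathcal L(g,x)$ of lifts of $g$ with source $x$. So the pullback of $DW$ to a simplex of $\Sing Z$ is weakly equivalent to some $DN\mathcal L(g,x)$. By lemma \ref{lem:wald}, it is enough to show that these are contractible.

Choose $f:x\to x'$ as above. Precomposition $N_l\mathcal L(\id_b,x')\to N_l\mathcal L(g,x)$ is a map of Serre fibrations over the space of chains $y_0\to\dots\to y_l$. On fibers it is $f^*$, so it is a weak equivalence. Finally, $\mathcal L(\id_b,x')$ has a continuous natural transformation from the constant functor at $\id_{x'}$ to the identity. Hence $DN\mathcal L(\id_b,x')$ is contractible.
\end{proof}

\begin{rem}\label{rem:weak}
For weakly unital categories, \cite{St18,Ste19} pass to an associated inner fibration $P^\delta$. They use the (co)Cartesian hypotheses only to show that $P^\delta$ is a realisation fibration. Those hypotheses can therefore be replaced by criterion (1) for $P^\delta$.

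The point-set conclusions do not extend to that setting, because it uses the fat realisation. For $[1]\to[0]$ both fat realisations are contractible, but the fiber over the vertex has two points.

Nor does corollary \ref{cor:segal} extend to all local fibrations. Let $\mcE\to[2]$ be obtained by replacing the morphism $0\to2$ by an interval, with the composite as one endpoint. This functor is Cartesian and coCartesian in the sense of \cite{St18}. Over a segment, its realisation is the mapping cylinder of $\{0\}\to[0,1]$, so it is not a Serre fibration.
\end{rem}

\section{Counterexamples and the cospan category}\label{sec:ex}

\begin{ex}[Tameness is needed]\label{ex:wild}
Let $\mcB$ be the poset with relations $0<b_i<2$ for $i\in\mathbb Z/3$. Its classifying space consists of three triangles with a common edge. Let $\mcE$ be the poset on the fourteen elements $s,t,a_i,u_i,v_i,c_i$ generated by
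\[
a_i<s<t<c_i,\qquad a_i<u_i<t,\qquad s<v_i<c_i,\qquad u_i<v_i.
\]
Let $P$ send $a_i,s$ to $0$, send $u_i,v_i$ to $b_i$, and send $t,c_i$ to $2$.

If $x$ lies over $0$, the least element above $x$ that lies over $b_i$ is $u_i$ for $x=a_i$, and $v_i$ otherwise. If $x$ lies over $0$ or $b_i$, the least element above $x$ that lies over $2$ is $c_i$ for $x=v_i$, and $t$ otherwise. So $P$ is locally coCartesian. It is locally Cartesian by the order-reversing symmetry $a_i\leftrightarrow c_i$, $u_i\leftrightarrow v_i$, $s\leftrightarrow t$. Its fibers are contractible, and hence so are the homotopy fibers of $BP$.

Let $m$ be the midpoint of the common edge. Let $K_i\subset B\mcE$ be the union of the closed simplices that map onto the $i$-th triangle. The chain defining such a simplex contains $u_i$ or $v_i$. So its part over $0$ is $\{a_i\}$, or its part over $2$ is $\{c_i\}$. The same is then true of the chain supporting any point of $K_i$ over $m$. A chain has this property for at most two values of $i$. Therefore $K_0\cap K_1\cap K_2$ has no point over $m$.

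Choose a path $\beta:[0,1]\to B\mcB$ with $\beta(0)=m$ and $\beta(1/j)=m$ for all $j\ge1$. On $(\frac1{j+1},\frac1j)$, let it run through the interior of triangle $j\bmod3$, within distance $1/j$ of $m$. The homotopy pullback of $BP$ along $\beta$ is contractible. We show that the pullback is not path-connected.

Suppose that $(r,e):I\to[0,1]\times_{B\mcB}B\mcE$ is a path with $r(0)=0$ and $r(1)=1$. Let $w_j$ be the last time at which $r=\frac1{j+1}$. Just after $w_j$, the path $e$ lies in the closed set $K_{j\bmod3}$, so $e(w_j)$ lies there too. The $w_j$ decrease to a limit $w$. Then $e(w)$ is a point of $K_0\cap K_1\cap K_2$ over $m$, which is a contradiction. In particular, $BP$ is not a Dold fibration.
\end{ex}

\begin{ex}[A realisation fibration that is not a quasifibration]
Let $Q$ be a finite poset such that $BQ$ is acyclic but not contractible. Enlarge $Q\times[1]\to[1]$ by two elements. The first lies over $0$ and is greater than exactly the elements of $Q\times\{0\}$. The second lies over $1$ and is less than exactly the elements of $Q\times\{1\}$.

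Both fibers are now contractible, and the category of lifts of the edge is $\{q\le q'\}\simeq Q$. By lemma \ref{lem:coend}(i), every $\Gamma(\tau)$ is weakly equivalent to a point or to $BQ$. So criterion (1) holds and criterion (2) fails.
\end{ex}

\begin{ex}[All dimensions are needed]\label{ex:dim}
For $n\ge2$, let $\mcE$ be the set $[n]\times\{0,1\}$ with $(0,0)$ and $(n,1)$ removed. Declare $(i,x)\le(j,y)$ if $j\ge i+2$, or if $j\in\{i,i+1\}$ and $x\le y$. This is a poset over $[n]$.

A lift of a face $S$ is a function $S\to\{0,1\}$ that is non-decreasing on each run of consecutive integers. It must take the value $1$ at $0$ and the value $0$ at $n$, when these belong to $S$. For $S\ne[n]$ the lifts form a product of non-empty chains, which is contractible. For $S=[n]$ there are no lifts. So the pullback to every simplex of dimension less than $n$ realises to a quasifibration, while $\mcE\to[n]$ is not a realisation fibration.
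\end{ex}

\begin{ex}[Cospans]
Let $R:h\mathrm{Csp}\to\mathrm{Csp}^{\mathrm{red}}$ be the functor that removes from a cospan of finite sets the points hit by neither leg. Steinebrunner \cite{Ste19} shows that $R$ is locally Cartesian and locally coCartesian but not Cartesian, and that $BR$ has homotopy fiber $S^1$. By Theorem \ref{thm:A}, the map $BR$ is a quasifibration, so each of its point-set fibers is homotopy equivalent to a circle. By the same theorem, it is not a Serre fibration, nor even a microfibration. Thus the three classes of maps in the Main Theorem are distinct.
\end{ex}

\begin{thebibliography}{WJR13}
\bibitem[AF17]{AF} D.~Ayala and J.~Francis, \emph{Fibrations of $\infty$-categories}, arXiv:1702.02681.
\bibitem[CF77]{CF77} T.~A.~Chapman and S.~Ferry, \emph{Hurewicz fiber maps with ANR fibers}, Topology 16 (1977).
\bibitem[Cis06]{Cis06} D.-C.~Cisinski, \emph{Les pr\'efaisceaux comme mod\`eles des types d'homotopie}, Ast\'erisque 308 (2006).
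\bibitem[dH08]{dH08} M.~L.~del Hoyo, \emph{On the homotopy type of a cofibred category}, arXiv:0810.3063.
\bibitem[DW21]{DW21} S.~Douteau and L.~Waas, \emph{From homotopy links to stratified homotopy theories}, arXiv:2112.02394.
\bibitem[ERW19]{ERW19} J.~Ebert and O.~Randal-Williams, \emph{Semisimplicial spaces}, Algebr. Geom. Topol. 19 (2019).
\bibitem[FP90]{FP90} R.~Fritsch and R.~Piccinini, \emph{Cellular structures in topology}, Cambridge University Press, 1990.
\bibitem[GZ67]{GZ67} P.~Gabriel and M.~Zisman, \emph{Calculus of fractions and homotopy theory}, Springer, 1967.
\bibitem[Hat75]{Hat75} A.~Hatcher, \emph{Higher simple homotopy theory}, Ann. of Math. 102 (1975).
\bibitem[Hin24]{Hin24} V.~Hinich, \emph{Key lemma and universal localization}, arXiv:2410.19431.
\bibitem[Lac77]{Lac77} R.~C.~Lacher, \emph{Cell-like mappings and their generalizations}, Bull. Amer. Math. Soc. 83 (1977).
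\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.
\bibitem[Lur14]{Lur14} J.~Lurie, \emph{Algebraic K-theory and manifold topology}, course notes, Lectures 8 and 9, 2014.
\bibitem[May72]{May72} J.~P.~May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.
\bibitem[MS06]{MS06} J.~P.~May and J.~Sigurdsson, \emph{Parametrized homotopy theory}, Amer. Math. Soc., 2006.
\bibitem[Qui68]{Qui68} D.~Quillen, \emph{The geometric realization of a Kan fibration is a Serre fibration}, Proc. Amer. Math. Soc. 19 (1968), 1499--1500.
\bibitem[Qui73]{Qui73} D.~Quillen, \emph{Higher algebraic K-theory I}, Lecture Notes in Math. 341, Springer, 1973.
\bibitem[Rez14]{Rez14} C.~Rezk, \emph{When are homotopy colimits compatible with homotopy base change?}, manuscript, 2014.
\bibitem[Sak84]{Sak84} K.~Sakai, \emph{On $\mathbb R^\infty$-manifolds and $Q^\infty$-manifolds}, Topology Appl. 18 (1984).
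\bibitem[Seg74]{Seg74} G.~Segal, \emph{Categories and cohomology theories}, Topology 13 (1974).
\bibitem[St18]{St18} W.~Steimle, \emph{An additivity theorem for cobordism categories}, arXiv:1805.04100.
\bibitem[Ste19]{Ste19} J.~Steinebrunner, \emph{Locally (co)Cartesian fibrations as realisation fibrations and the classifying space of cospans}, arXiv preprint, 2019, revised 2021.
\bibitem[Wal85]{Wal85} F.~Waldhausen, \emph{Algebraic K-theory of spaces}, Lecture Notes in Math. 1126, Springer, 1985.
\bibitem[WJR13]{WJR13} F.~Waldhausen, B.~Jahren and J.~Rognes, \emph{Spaces of PL manifolds and categories of simple maps}, Princeton University Press, 2013.
\end{thebibliography}

\end{document}
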